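\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Holomorphic Morse inequalities via Taylor's formula]
{Holomorphic Morse Inequalities and Symplectic Reduction via Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braverman's Morse-type inequalities for a
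circle action on a compact K\"ahler manifold. They bound the weight
multiplicities in the Dolbeault cohomology of an equivariant bundle by
the cohomology of a reduced space and of the fixed-point set. On
invariant forms, the gradient flow of the momentum map is chain
homotopic to the identity. This fact reduces the inequalities to
Taylor's formula and Serre duality.
\end{abstract}
\maketitle

\section{Introduction}\label{S:introd}

Consider a compact K\"ahler manifold $M$ with a holomorphic Hamiltonian
action of the circle, and an equivariant holomorphic vector bundle $E$
over it. Let $\mu$ be the momentum map and $a$ one of its regular
values. Braverman \cite{Br} proved strong Morse inequalities for the
multiplicity of each weight in $H^*(M,\calO(E))$. The upper bound
consists of one term for the reduced space $M_a=\mu^{-1}(a)/S^1$ and one
term for each component of the fixed-point set. Special cases are the
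inequalities of Witten \cite{Witten} and Wu--Zhang \cite{WZ}, and the
circle case of those of Tian--Zhang \cite{TZ}.

Two approaches to such inequalities are known. The argument in
\cite{Br} deforms the Dolbeault Laplacian and takes the analysis of its
small eigenvalues from \cite{WZ,TZ}, which rest in turn on the
localization technique of Bismut and Lebeau \cite{BL}. The other
approach is sheaf-theoretic. Wu \cite{Wu} obtained the inequalities
without a reduced space from the spectral sequences of the
Bia\l ynicki-Birula decomposition, using the structure theory of its
cells. Teleman \cite[\S2]{Te} computed the local cohomology along the
Kirwan--Ness strata of a projective variety. His computation and the
Cousin spectral sequence give the full inequalities in the projective
setting. Both of these papers also treat larger groups.

Here we prove Braverman's theorem, for all compact K\"ahler manifolds,
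by calculus on the ordinary Dolbeault complex. As in classical Morse
theory, we cut $M$ into slabs along level sets of $\mu$. A thin slab
around $\mu^{-1}(a)$ contributes the cohomology of $M_a$. In a slab
containing a critical level, an invariant closed form which vanishes to
infinite order along the descending manifold is exact: one integrates
along the gradient flow. So only Taylor coefficients along the
descending manifold matter. Serre duality on that manifold reverses the
direction of the flow, and a second use of the same statement leaves
only Taylor coefficients along the fixed-point set. These are the terms
in the theorem.

The proof involves no spectral estimates, local cohomology or spectral
sequences. Of the descending manifolds it needs only a local equation
and a rate of attraction, and both are derived below. Beyond the basic
facts on Dolbeault cohomology and the construction of $M_a$, the one
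theorem we quote is Serre duality \cite{Serre}.

Several ideas are borrowed. The descending manifolds are the cells of
\cite{Wu,Te}, and our two Taylor filtrations take the place of the two
filtrations in \cite[\S2]{Te}. Harvey and Lawson \cite{HL} based Morse
theory for the de Rham complex on the homotopy formula of a gradient
flow at infinite time. Frenkel, Losev and Nekrasov \cite{FLN} related
the Lie derivative along a holomorphic gradient flow to the Cousin
complex. Treating Taylor series and flat remainders separately at a
hyperbolic fixed point is a classical device, see \cite{St,GSch}.

\section{Main results}\label{S:main}

We fix the notation, which is essentially that of \cite{Br}, state the
inequalities (Theorem~\ref{T:main}) and record some consequences. The
proofs occupy Section~\ref{S:proof}.

\subsection{Weights and multiplicities}
We say that $S^1$ acts with {\em weight} $k\in\ZZ$ if $e^{i\theta}$ acts
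as the scalar $e^{-ik\theta}$. The dimension of the weight $k$ subspace
of a representation $R$ is written $\mult_kR$.

\subsection{Momentum map and reduced space}\label{SS:red}
Let $n$ be the complex dimension of $M$, let $J$ be its complex
structure and $\omega$ its K\"ahler form. The circle preserves $J$ and
$\omega$ and acts on $E$ by holomorphic bundle maps. Write $V$ for the
generator of the flow $\theta\mapsto e^{-i\theta}\cdot m$ on $M$. The
momentum map $\mu:M\to\RR$ satisfies $d\mu=\iota_V\omega$.

Since $M$ is compact, the actions on $M$ and $E$ extend to holomorphic
actions of $\CC^*$. Let $\phi_s$ be the action of $e^{-s}$, $s\in\RR$.
Its generator on $M$ is
\[
        \xi \ = \ -JV \ = \ -\operatorname{grad}\mu .
\]

Fix a regular value $a$ of $\mu$ and assume, as in \cite{Br}, that $S^1$
acts freely on $\mu^{-1}(a)$. We recall the holomorphic structure of the
quotient \cite{GS}. The open set $\CC^*\cdot\mu^{-1}(a)$ is a holomorphic
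principal $\CC^*$-bundle over $M_a=\mu^{-1}(a)/S^1$, with projection
$\pi$. On this set $E$ is equivariantly the pull-back of a holomorphic
bundle $E_a$ over $M_a$. Let $\F$ be the trivial line bundle over $M$
whose fiber has weight $-1$. It gives in the same way a line bundle
$\F_a$ over $M_a$.

\subsection{Fixed-point data}
Let $F$ be a component of the fixed-point set, of complex codimension
$n_F$. Its holomorphic normal bundle is the sum $N_F^+\oplus N_F^-$ of
the parts of positive and of negative weight. Put $\nu_F=\rank N_F^-$
and
\[
        K_F^\pm \ = \ S\big((N_F^\pm)^*\big)\otimes S(N_F^\mp)
                \otimes\det N_F^\mp ,
\]
where $S=\bigoplus_{q\ge0}S^q$ is the symmetric algebra. Each weight
occurs in $K_F^\pm\otimes E|_F$ in a sub-bundle of finite rank.

\begin{Thm}[Braverman]\label{T:main}
Let $k\in\ZZ$. Then
\begin{multline}\label{E:main}
   \sum_p t^p\dim H^p(M_a,\calO(E_a\otimes\F_a^k))\\
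   +\sum_{\mu(F)>a}t^{n_F-\nu_F}\sum_p t^p
        \mult_kH^p(F,\calO(K_F^-\otimes E|_F))\\
   +\sum_{\mu(F)<a}t^{\nu_F}\sum_p t^p
        \mult_kH^p(F,\calO(K_F^+\otimes E|_F))\\
   = \ \sum_p t^p\mult_kH^p(M,\calO(E)) \ + \ (1+t)Q_k(t),
\end{multline}
where $Q_k$ is a polynomial whose coefficients are non-negative
integers.
\end{Thm}

Here $p$ runs over all degrees.\footnote{In \cite{Br} the inner sums are
printed with the upper limit $n_F$. This must be read as $\dim F$, which
is its meaning in \cite{WZ}. Otherwise, for the pull-back of $\calO(-3)$
to $\CC P^1\times\CC P^2$, with the circle rotating the first factor,
$k=0$ and $a<\min\mu$, the left side would vanish while the right side
contains $t^2$.}

\subsection{The Witten--Wu--Zhang and Tian--Zhang inequalities}
When $a$ lies outside $\mu(M)$, the first sum disappears and
\eqref{E:main} becomes \cite[Theorem~2.4]{WZ}. At the other extreme the
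sums over $F$ disappear. This happens for a pre-quantum line bundle with
Kostant's momentum map and $a=k=0$, because the weight of $E|_F$ then has
the sign of $\mu(F)$. In such a case the proof gives more than the
inequalities of \cite{TZ}.

\begin{Cor}\label{C:iso}
If both sums over $F$ in \eqref{E:main} vanish, then for every $p$ the
weight $k$ subspace of $H^p(M,\calO(E))$ is isomorphic to
$H^p(M_a,\calO(E_a\otimes\F_a^k))$.
\end{Cor}

Statements of this kind, for general groups, are due to Teleman
\cite{Te}, Braverman \cite{Br2} and Zhang \cite{Zh}.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

The statement for $E$ and the weight $k$ is the statement for
$E\otimes\F^k$ and the weight $0$. We therefore take $k=0$. From now on
{\em invariant} means $S^1$-invariant, unless $\CC^*$ is mentioned.

We will also use the following symmetry. {\em Reversing the action},
that is, composing it with $g\mapsto g^{-1}$, replaces $\mu$, $\phi_s$,
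$N_F^\pm$, $K_F^\pm$ by $-\mu$, $\phi_{-s}$, $N_F^\mp$, $K_F^\mp$. It does
not change the invariant forms.

\subsection{Poincar\'e polynomials}
For a complex $A$ with finite-dimensional cohomology put
$PA=\sum_pt^p\dim H^p(A)$. For polynomials $R,R'$ write $R\preceq R'$ if
$R'-R=(1+t)Q$, where $Q$ has non-negative integer coefficients. This
relation is transitive and compatible with sums. A statement
$PA\preceq R$ includes the assertion that $H^*(A)$ is finite-dimensional.
Note that $PA\preceq0$ forces $A$ to be acyclic.

If $A'\subset A$ is a subcomplex and $PA'$, $P(A/A')$ are defined, the
long exact sequence gives
\begin{equation}\label{E:sub}
        PA \ \preceq \ PA'+P(A/A').
\end{equation}
The coefficients of $Q$ are the ranks of the connecting maps.

\subsection{The homotopy formula}
Let $Y\subset M$ be a $\CC^*$-invariant complex submanifold, not
necessarily closed, and let $G$ be a $\CC^*$-equivariant holomorphic
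vector bundle over $Y$. Denote by $A(Y,G)$ the complex of invariant
smooth $G$-valued $(0,*)$-forms, with the differential $\db$. If $Y$ is
compact, averaging over the circle shows that
\[
        PA(Y,G) \ = \ \sum_pt^p\mult_0H^p(Y,\calO(G)).
\]

Let $L_\xi,L_V$ be the Lie derivatives on $G$-valued forms. The action
of $\CC^*$ on $G$ is holomorphic, so in a local holomorphic frame they
differ from the ordinary Lie derivatives by matrices of the form $\Gamma$
and $i\Gamma$. Hence $L_\xi+iL_V$ is the ordinary Lie derivative along
$\xi+iV=\xi+iJ\xi$. This vector field has type $(0,1)$ and
anti-holomorphic coefficients. Contraction with it, denoted $\iota$,
therefore anti-commutes with $\partial$, and Cartan's formula reads
$L_\xi+iL_V=\db\iota+\iota\db$. On invariant forms $L_V=0$, so
\begin{equation}\label{E:cartan}
        L_\xi \ = \ \db\iota+\iota\db .
\end{equation}
Integrating, we obtain on invariant forms
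\begin{equation}\label{E:hom}
        \phi_s^*-1 \ = \ \db h_s+h_s\db,
        \qquad h_s=\int_0^s\phi_\sigma^*\,\iota\,d\sigma .
\end{equation}

\subsection{Slabs}
A {\em slab} in $Y$ is a compact set $W=Y\cap\mu^{-1}([b,b'])$, where
$b<b'$ are regular values of $\mu|_Y$. Let $A(W,G)$ be the complex of
invariant forms on $W$ which are smooth up to the boundary. Each of them
extends to an invariant form on $Y$.

Let $B(W,G)\subset A(W,G)$ consist of the forms which vanish to infinite
order on the {\em bottom} $W\cap\mu^{-1}(b)$. We always extend them by
zero to $Y\cap\{\mu\le b'\}$. Since $\mu$ decreases along the flow,
$\phi_s^*$ and $h_s$ act on $B(W,G)$ for $s\ge0$.

Choose $\eps>0$ so that $[a-\eps,a+\eps]$ contains no critical value of
$\mu$, and put $W_0=\mu^{-1}([a-\eps,a+\eps])\subset M$. Every
trajectory which meets $W_0$ crosses it from top to bottom. Thus $\pi$
is defined on $W_0$, and its fibers there are annuli.

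\begin{Lem}\label{L:red}
The map $\pi^*:\Omega^{0,*}(M_a,E_a)\to A(W_0,E)$ induces an isomorphism
in cohomology.
\end{Lem}

\begin{proof}
The map is injective, and its image consists of the forms $\alpha$ with
$\iota\alpha=\iota\db\alpha=0$. Indeed, trivialize $\pi$ locally, with
fiber coordinate $z\in\CC^*$. The two conditions say that $\alpha$ does
not involve $d\bar z$ and that its coefficients are holomorphic in $z$.
Being invariant, they are then independent of $z$.

Given $\alpha\in A(W_0,E)$, solve the linear ordinary differential
equation $L_\xi\beta=\iota\alpha$ along the trajectories, with $\beta=0$
at the points of $\mu^{-1}(a)$. By uniqueness $\beta$ is invariant. Also
$\iota\beta=0$, because $L_\xi\iota\beta=\iota^2\alpha=0$. Now
\eqref{E:cartan} gives $\iota(\alpha-\db\beta)=0$. So whenever
$\db\alpha$ lies in the image of $\pi^*$, the form $\alpha-\db\beta$ lies
there too. This proves both surjectivity and injectivity in cohomology.
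\end{proof}

\subsection{The descending manifold}\label{SS:desc}
Let $W=Y\cap\mu^{-1}([b,b'])$ be a slab such that $[b,b']$ contains
exactly one critical value $c$ of $\mu|_Y$. Let $Z$ be the set of fixed
points in $W$, and put
\[
   Y_c=\big\{m\in Y:\ \lim_{s\to-\infty}\mu(\phi_sm)=c\big\},
   \qquad D=Y_c\cap W .
\]
We call $Y_c$ the {\em descending manifold}.

\begin{Lem}\label{L:desc}
{\rm(a)} $Y_c$ is a $\CC^*$-invariant complex submanifold, and $D$ is a
slab in it. It is a disjoint union of open pieces $Y_F$, one for each
component $F$ of $Z$. The fixed-point set of $Y_F$ is $F$, and
$TY_F|_F$ is the part of $TY|_F$ of non-negative weight.

{\rm(b)} There is a constant $C$ such that, for all large $s$,
\[
   \dist(\phi_sm,Y_c)\le Ce^{-s}
   \qquad\text{whenever } m\in W\text{ and }\phi_sm\in W.
\]
\end{Lem}

\begin{proof}
Let $z\in Z$. Take a holomorphic chart $\psi$ at $z$ with values in
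$T_zY$, such that $\psi(z)=0$ and $d\psi_z=1$. The average of
$g^{-1}\circ\psi\circ g$ over $g\in S^1$ is an equivariant chart (the
Cartan--Bochner linearization). In it $V$ is linear, and hence so is
$\xi=-JV$. We get coordinates $(w,x,y)$ along the subspaces of zero,
negative and positive weight. The flow multiplies a coordinate in a
direction of weight $\lambda$ by $e^{\lambda s}$.

Rescale so that the chart contains the closure of the box
$\Delta=\{|w|,|x|,|y|<1\}$. The points $(w,x,0)$ with $x\ne0$ flow down
to $Z$, so $\mu>c$ at them. After shrinking the box in the $y$-direction
and rescaling again, we have $\mu>c$ on the whole closed face $|x|=1$.
As $s$ decreases, a point of $\Delta$ with $x\ne0$ reaches this face,
while a point with $x=0$ tends to $(w,0,0)$. Therefore
\begin{equation}\label{E:x=0}
        Y_c\cap\Delta \ = \ \{x=0\}.
\end{equation}

(a) Since $\frac{d}{ds}\mu(\phi_sm)=-|\xi|^2$, a half-trajectory which
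stays in $W$ accumulates at a point of $Z$, and $\mu$ tends to $c$ along
it. Hence $D$ is the set of points whose backward trajectory stays in
$W$, which is compact. Moreover, the flow carries each point of $Y_c$
into a box. By \eqref{E:x=0}, $Y_c$ is a complex submanifold and
$m\mapsto\lim_{s\to-\infty}\phi_sm$ is a continuous map $Y_c\to Z$. Let
$Y_F$ be the preimage of $F$. Its tangent space along $F$ is read off
from \eqref{E:x=0}. The values $b,b'$ are regular on $Y_c$ because $\xi$
is tangent to $Y_c$.

(b) Cover $Z$ by finitely many boxes and remove from their union all the
closed faces $|y|=1$. What remains is an open neighborhood $U$ of $Z$.
A trajectory lying entirely in $W$ is a fixed point, since $\mu$ tends
to $c$ at both of its ends. So the compact sets
$\phi_\rho(W)\cap\phi_{-\rho}(W)$ decrease to $Z$ as $\rho\to\infty$, and
we can fix $\rho>0$ for which this set lies in $U$.

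Let $m,\phi_sm\in W$ with $s\ge2\rho$. Then $\phi_\sigma m\in U$ for
$\rho\le\sigma\le s-\rho$. A forward trajectory can leave a box only
through the face $|y|=1$, so this segment stays in one box. At its
endpoint, therefore, $|x|\le e^{-(s-2\rho)}$. It remains to apply
$\phi_\rho$, which preserves $Y_c$ and is Lipschitz on each box.
\end{proof}

\subsection{Taylor expansion along the descending manifold}
We keep the assumptions of Section~\ref{SS:desc} and write $N$ for the
holomorphic normal bundle of $Y_c$ in $Y$. The next statement is the
main step.

\begin{Prop}\label{P:taylor}
We have
\[
        PB(W,G) \ \preceq \ \sum_{q\ge0}PB(D,S^qN^*\otimes G),
\]
provided all terms on the right are defined and almost all are zero.
\end{Prop}

\begin{proof}
Near a point of $Y_c$ choose a holomorphic frame of $G$ and holomorphic
coordinates $(u,x)$ with $Y_c=\{x=0\}$. Expand forms in Taylor series in
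$x,\bar x$, and give degree one to each of $x_j,\bar x_j,d\bar x_j$. The
operator $\db$ preserves this degree. Let $B_q\subset B(W,G)$ be the
subcomplex of forms whose expansions contain no terms of degree less
than $q$. It does not depend on the choices. The intersection
$B_\infty=\bigcap_qB_q$ consists of the forms which vanish to infinite
order along $Y_c$.

\smallskip
{\em Step 1: $B_\infty$ is acyclic.}
Let $\alpha\in B_\infty$, $m\in W$ and $s\ge0$. If $\phi_sm\notin W$,
then $\phi_s^*\alpha$ vanishes near $m$. If $\phi_sm\in W$, then by
Lemma~\ref{L:desc}(b) and Taylor's formula each derivative of $\alpha$
at $\phi_sm$ is $O(e^{-\kappa s})$ for every $\kappa$. In this case the
trajectory from $m$ to $\phi_sm$ lies in the compact set $W$. By
Gronwall's inequality, the derivatives of order at most $l$ of $\phi_s$
and of its lift to $G$ are then $O(e^{C_ls})$ at $m$, for some $C_l$.
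These bounds are uniform in $m$.

Thus $\phi_s^*\alpha\to0$ exponentially in every $C^l$-norm on $W$. The
same holds for $\iota\alpha\in B_\infty$. So $h_s\alpha$ converges to an
element $h_\infty\alpha$ of $B_\infty$, and \eqref{E:hom} gives
$-1=\db h_\infty+h_\infty\db$ on $B_\infty$.

\smallskip
{\em Step 2: $B_q/B_{q+1}$ has the same cohomology as
$B(D,S^qN^*\otimes G)$.}
Consider the degree $q$ part of a form in $B_q$. A change of coordinates
acts on it only through the linearization $u'=u'(u)$, $x'=g(u)x$ along
$Y_c$, and a change of frame only through its restriction to $Y_c$. So
this part is an invariant form on the total space of $N$, with values in
the pull-back of $G$. It is a homogeneous polynomial of degree $q$ in
$x,\bar x,d\bar x$, whose coefficients are supported in $D$.

Every such form arises in this way. Indeed, $Y_c$ is transversal to the
level $\mu=b$, so the coefficients extend locally to smooth functions on
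$Y$ which vanish for $\mu\le b$. Patch the resulting forms by a
partition of unity and average over $S^1$.

This identifies the complex $B_q/B_{q+1}$. It splits into a direct sum
according to the total degree $l$ in $\bar x,d\bar x$. The vector field
$R=\sum_j\bar x_j\,\partial/\partial\bar x_j$ on $N$ is globally defined
and invariant, and $\db\iota_R+\iota_R\db$ is multiplication by $l$ on
the $l$-th summand. Hence the summands with $l>0$ are acyclic. The
summand with $l=0$ is $B(D,S^qN^*\otimes G)$.

\smallskip
{\em Step 3: $B_q$ is acyclic for large $q$.}
By Step 2 and the hypothesis, there is $q_0>n$ such that $B_q/B_{q+1}$
is acyclic for all $q\ge q_0$. Given a closed $\alpha\in B_{q_0}$, choose
$\beta_q\in B_q$ successively so that
\[
        \alpha-\db(\beta_{q_0}+\dots+\beta_q) \ \in \ B_{q+1}.
\]
We sum the $\beta_q$ as in Borel's lemma. Take invariant cut-off
functions $\chi_\delta$, equal to $1$ near $D$ and supported within
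distance $\delta$ of $D$, whose derivatives of order $l$ are
$O(\delta^{-l})$. The coefficients of $\beta_q$ vanish to order at least
$q-n$ on $D$, so $\chi_\delta\beta_q\to0$ in $C^{q-n-1}$ as $\delta\to0$.
If $\delta_q\to0$ fast enough, the series
$\beta=\sum_q\chi_{\delta_q}\beta_q$ therefore converges in $C^\infty$ to
an element of $B_{q_0}$. The closed form $\alpha-\db\beta$ lies in
$B_\infty$, and by Step 1 it is exact there. Hence $B_{q_0}$ is acyclic.

\smallskip
Now apply \eqref{E:sub} to the filtration
$B(W,G)=B_0\supset\dots\supset B_{q_0}$ and use Step 2.
\end{proof}

\subsection{Duality}
For a complex manifold $X$ of dimension $d$ and a holomorphic vector
bundle $G$ over it, put $G^\vee=G^*\otimes\det T^*X$. Serre's duality
theorem \cite{Serre} consists of the following three facts.
\begin{enumerate}
\item The topological dual of the Fr\'echet complex
$\Omega^{0,d-*}(X,G^\vee)$ is, up to the signs of the differentials, the
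complex of compactly supported $G$-valued $(0,*)$-currents.
\item The inclusion of the compactly supported smooth forms into these
currents induces an isomorphism in cohomology.
\item If a complex of Fr\'echet spaces has finite-dimensional
cohomology, then the dual complex has the dual cohomology.
\end{enumerate}
When the circle acts, averaging shows that (1) and (2) also hold for the
invariant parts. Let $A_c(X,G)\subset A(X,G)$ be the subcomplex of forms
with compact support. Applying (3), we get
\begin{equation}\label{E:serre}
        PA_c(X,G)(t) \ = \ t^d\,PA(X,G^\vee)(t^{-1})
\end{equation}
whenever the right side is defined.

Now take $Y=M$ in Section~\ref{SS:desc}. Let $F$ be a component of $Z$
and put $D_F=Y_F\cap W$. The normal bundle of $F$ in $Y_F$ is $N_F^+$.
Its rank is $r=n_F-\nu_F$, so $Y_F$ has dimension $d=\dim F+r$.

\begin{Prop}\label{P:disc}
For every $\CC^*$-equivariant holomorphic vector bundle $G$ over $Y_F$,
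\[
   PB(D_F,G) \ \preceq \ t^{r}\sum_{l\ge0}
        PA\big(F,\,S^lN_F^+\otimes\det N_F^+\otimes G\big).
\]
\end{Prop}

\begin{proof}
We have $\mu<c$ on $Y_F\setminus F$. For the reversed action, therefore,
$D_F$ is a slab in $Y_F$ with empty bottom, and its descending manifold
is $F$ itself. Proposition~\ref{P:taylor}, applied to this slab and to
the bundle $G^\vee=G^*\otimes\det T^*Y_F$, gives
\begin{equation}\label{E:min}
   PA(D_F,G^\vee) \ \preceq \
        \sum_{l\ge0}PA\big(F,\,S^l(N_F^+)^*\otimes G^\vee\big).
\end{equation}
Its hypothesis holds because $F$ is compact and, for large $l$, the
weight $0$ does not occur in $S^l(N_F^+)^*\otimes G^\vee|_F$.

Let $X=Y_F\cap\{\mu>b\}$ be the interior of $D_F$. The maps $\phi_{-s}$,
$s\ge0$, send each of $X$ and $D_F$ into itself, and $\phi_{-1}(D_F)$ is
a compact subset of $X$. By \eqref{E:hom}, the restriction and the
inclusion
\[
        A(D_F,G^\vee)\to A(X,G^\vee),\qquad A_c(X,G)\to B(D_F,G)
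\]
are homotopy equivalences, with homotopy inverses $\phi_{-1}^*$ and
$\phi_1^*$ respectively. So by \eqref{E:serre} the operation
$R(t)\mapsto t^dR(t^{-1})$ turns the left side of \eqref{E:min} into
$PB(D_F,G)$.

Since $G^\vee|_F=(\det N_F^+\otimes G)^*\otimes\det T^*F$, formula
\eqref{E:serre} for the compact manifold $F$ shows that the same
operation turns the $l$-th term on the right of \eqref{E:min} into
$t^rPA(F,S^lN_F^+\otimes\det N_F^+\otimes G)$. Finally, the operation
preserves the relation $\preceq$ between polynomials of degree at
most $d$.
\end{proof}

\subsection{End of the proof}
Let $W$ be a slab in $M$ with exactly one critical value. By
Lemma~\ref{L:desc}(a), $N|_F=N_F^-$ for every fixed component
$F\subset W$. Proposition~\ref{P:disc} with $G=S^qN^*\otimes E$ gives
\begin{multline*}
   PB(D_F,S^qN^*\otimes E)\\
   \preceq \ t^{n_F-\nu_F}\sum_{l\ge0}
   PA\big(F,\,S^q(N_F^-)^*\otimes S^lN_F^+\otimes\det N_F^+\otimes E\big).
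\end{multline*}
For large $q$ all weights of the bundles on the right are positive, so
both sides vanish. Proposition~\ref{P:taylor} therefore applies and
yields
\begin{equation}\label{E:slab}
   PB(W,E) \ \preceq \ \sum_{F\subset W}t^{n_F-\nu_F}
        \sum_pt^p\mult_0H^p(F,\calO(K_F^-\otimes E|_F)).
\end{equation}

The restriction $A(M,E)\to A(W_0,E)$ is onto. Its kernel is
$A^+\oplus A^-$, where $A^+$ consists of the forms which vanish for
$\mu\le a+\eps$ and $A^-$ of those which vanish for $\mu\ge a-\eps$.

Choose finitely many regular values $a+\eps=b_0<b_1<\cdots$, the last
one greater than $\max\mu$, with exactly one critical value between any
two consecutive ones. Filter $A^+$ by the subcomplexes of forms which
vanish for $\mu\le b_j$. The successive quotients are the complexes
$B(W_j,E)$, where $W_j=\mu^{-1}([b_{j-1},b_j])$. Write
$\Sigma_1,\Sigma_2,\Sigma_3$ for the three terms on the left of
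\eqref{E:main} with $k=0$. By \eqref{E:sub} and \eqref{E:slab} we have
$PA^+\preceq\Sigma_2$. Reversing the action, we get
$PA^-\preceq\Sigma_3$. By Lemma~\ref{L:red}, $PA(W_0,E)=\Sigma_1$. One
more use of \eqref{E:sub} gives
\[
        PA(M,E) \ \preceq \ \Sigma_1+\Sigma_2+\Sigma_3,
\]
which is Theorem~\ref{T:main}.

If $\Sigma_2=\Sigma_3=0$, then $A^+$ and $A^-$ are acyclic. Both maps in
\[
        A(M,E)\longrightarrow A(W_0,E)\longleftarrow\Omega^{0,*}(M_a,E_a)
\]
then induce isomorphisms in cohomology. This proves
Corollary~\ref{C:iso}.\qed

\end{document}
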